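\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Biased random walk on critical Galton-Watson trees\\with an arbitrary offspring distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the biased random walk on a critical Galton-Watson tree conditioned to survive, with no moment or regularity assumption on the offspring distribution. Suitably normalised, the hitting times along the backbone always converge to an extremal process, with an error of order $1/n$ in the one-dimensional distributions. The convergence holds in the $M_1$ topology, and we determine exactly when it holds in $J_1$. We also show that the walk localises within a bounded distance of a vertex selected by a depth-first search. This yields the scaling limit of its distance from the root, and an aging function different from that of its projection onto the backbone.
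\end{abstract}

\section{Introduction}

A random walk on a tree that is pushed away from the root is delayed by every finite branch it enters. On supercritical Galton-Watson trees with leaves, and on subcritical trees conditioned to survive, these delays typically have polynomial tails, see \cite{AFGH,Bow,LPP}. At criticality the tails are slowly varying. This case was treated by Croydon, Fribergh and Kumagai \cite{CFK}, for offspring distributions in the domain of attraction of a stable law of index $\alpha\in(1,2]$. They showed that the logarithms of the hitting times along the backbone rescale to an extremal process, and that the projection of the walk onto the backbone undergoes extremal aging. To our knowledge these remain the best results for a fixed bias. See \cite{BF,Cro} for surveys, and \cite{And} for a related model with vanishing bias.

Two questions are left open by that work. The first is what happens for a general critical offspring distribution. The second, raised in \cite[Remark 1.3]{CFK}, is how far the walk itself is from the root, since the projection discards a distance of leading order. This article answers both.

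\subsection{Hitting times along the backbone}

Let $Z$ have law $(p_j)_{j\geq0}$ and generating function $f$. Our only standing assumptions are
\[\bE Z=1,\qquad p_1<1.\]
Let $\T$ be the corresponding ordered Galton-Watson tree, and $\T^*$ the tree conditioned to survive. By \cite{Kesten}, $\T^*$ consists of an infinite path $\rho=\rho_0,\rho_1,\dots$, the backbone, whose vertices have independent numbers of children with the size-biased law $(jp_j)_{j\geq1}$. The children off the backbone are called buds, and they are the roots of independent copies of $\T$. For a vertex $v$, write $|v|$ for its generation, $\pi(v)$ for its last ancestor on the backbone, $\T_v$ for the subtree of its descendants (including $v$), and $h(v)$ for the height of $\T_v$. The graph distance is $d$.

Fix $\beta>1$ and give conductance $\beta^i$ to each edge between generations $i$ and $i+1$. The biased random walk $X$ is the discrete-time walk on this network. We write $\bP$ for the law of the environment, $P_x$ for the quenched law of $X$ started at $x$, and $\PP=\int P_\rho\,{\rm d}\bP$ for the annealed law. Let $\Delta_n$ be the hitting time of $\rho_n$.

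The normalisation is given by the hazard rate of the height $h(\T)$. Set
\[q_k:=\bP(h(\T)\geq k),\qquad r_k:=1-\frac{q_{k+1}}{q_k},\qquad \Lambda(x):=\frac{1}{r_{\lfloor\log_\beta (x\vee1)\rfloor}}.\]
Let $m(t)$ be the largest $x$ among the points $(s,x)$, $s\leq t$, of a Poisson process on $(0,\infty)^2$ with intensity $x^{-2}{\rm d}s\,{\rm d}x$, and $m(0)=0$. Finally, for $\alpha\in[1,2]$, we say that $({\rm R}_\alpha)$ holds if
\[f(s)=s+(1-s)^\alpha L(1-s),\qquad\mbox{with $L$ slowly varying at $0$}.\]
The hypothesis of \cite{CFK} is that $({\rm R}_\alpha)$ holds for some $\alpha>1$.

\begin{thm}\label{main}
For every critical offspring distribution with $p_1<1$ and every $\beta>1$, the following hold under $\PP$.\\
(i) There is a constant $C$ such that, for all $n\geq1$,
\[\sup_{x>0}\left|\PP\left(n^{-1}\Lambda(\Delta_n)\leq x\right)-e^{-1/x}\right|\leq\frac Cn.\]
(ii) The processes $(n^{-1}\Lambda(\Delta_{nt}))_{t\geq0}$ converge in distribution to $(m(t))_{t\geq0}$ in the Skorohod $M_1$ topology.\\
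(iii) They converge in the $J_1$ topology if and only if $({\rm R}_1)$ or $({\rm R}_2)$ holds.
\end{thm}

Under $({\rm R}_\alpha)$ we have $\Lambda(x)/\log_\beta x\rightarrow\alpha-1$, see (\ref{slack}). For $\alpha>1$ we thus recover the normalisation of \cite{CFK}. In that case $n^{-1}\Lambda(\Delta_n)$ has only $O(n)$ possible values in $[1,2]$, so the rate in (i) is optimal. Other offspring distributions need other scales (Remark \ref{converse}). For example, if $p_j\sim cj^{-2}(\ln j)^{-2}$, then $r_k\sim c/\ln(1/q_k)\sim(c/2k)^{1/2}$, and $\ln\Delta_n$ is of order $n^2$.

\begin{rem}
In \cite[Theorem 1.1]{CFK}, convergence is stated in $J_1$ for all $\alpha\in(1,2]$. Part (iii) shows that $J_1$ must be replaced by $M_1$ when $\alpha<2$. The walk can visit one deep trap, take a step along the backbone, and return to visit a deeper trap at the same vertex. This produces two macroscopic jumps at consecutive indices. The last step of the proof in \cite{CFK} encloses the process between two processes with the same $J_1$ limit, which gives only $M_1$ convergence. Corollary 1.2 and Theorem 1.4 of that article are unaffected.
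\end{rem}

\subsection{Position, localisation and aging}

Write $X^*_t:=\max_{s\leq t}|X_s|$, and let $\mathbf e_1,\mathbf e_2$ be independent exponential variables with mean one.

\begin{thm}\label{position}
(i) Under the standing assumptions alone, as $t\rightarrow\infty$,
\[\frac{1}{\Lambda(t)}\Big(|\pi(X_t)|,\ |X_t|-\log_\beta t\Big)\rightarrow(\mathbf e_1,\ \mathbf e_1+\mathbf e_2)\]
in distribution under $\PP$. The same is true with $X_t^*$ in place of $|X_t|$.\\
(ii) Suppose $({\rm R}_\alpha)$ holds with $\alpha>1$. Then $(n^{-1}|X_{\beta^{nt}}|)_{t\geq0}$ converges in finite-dimensional distributions, and $(n^{-1}X^*_{\beta^{nt}})_{t\geq0}$ converges in distribution in $M_1$, to the non-decreasing process $D_\alpha$ constructed in Section \ref{possec}. Its law depends only on $\alpha$, and $D_\alpha(t)$ is distributed as $t(1+(\alpha-1)(\mathbf e_1+\mathbf e_2))$.
\end{thm}

Both theorems come from a description of the vertex at which the walk is trapped. Let $k\geq1$. To each vertex $u$ with $h(u)=k$, associate its lexicographically first descendant in generation $|u|+k$. Call these descendants \emph{$k$-tips}, and denote the set of them by $\Y_k$. Let $Y_k$ be the first $k$-tip visited by $X$.

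We compare $Y_k$ with a tip chosen without reference to the walk or to $\beta$. Give the vertices independent uniform labels in $[0,1]$. The \emph{$k$-descent} starts at $\rho$, and repeatedly moves to the child of smallest label among those with $h\geq k$. It stops at a vertex $U_k$ with $h(U_k)=k$, whose tip we call $\hat Y_k$. Equivalently, $\hat Y_k$ is the first $k$-tip found by a depth-first search that orders siblings by their labels.

\begin{thm}\label{local}
Under the standing assumptions, there is a constant $C$ with the following properties.\\
(i) For $1\leq j\leq k$ and $t\in[\beta^k,\beta^{k+1}]$,
\[\PP\left(d(X_t,Y_k)>2j\right)\leq Cr_j,\qquad \PP\left(X_t^*\neq|Y_k|\mbox{ or }\pi(X_t)\neq\pi(Y_k)\right)\leq Cr_k.\]
(ii) For $1\leq k_1<\dots<k_p$, the total variation distance between the conditional laws, given $\T^*$, of $(Y_{k_1},\dots,Y_{k_p})$ and $(\hat Y_{k_1},\dots,\hat Y_{k_p})$ has expectation at most $C(r_{k_1}+\dots+r_{k_p})$.
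\end{thm}

Since $r_j\rightarrow0$, the distances $d(X_t,Y_k)$ are tight. The walk can move between tips without changing its projection, and so it ages differently from the projection.

\begin{thm}\label{aging}
(i) Under the standing assumptions, there is a constant $C$ such that, for $1\leq s\leq t$,
\[\left|\PP\left(\pi(X_s)=\pi(X_t)\right)-\frac{\Lambda(s)}{\Lambda(t)}\right|\leq\frac{C}{\Lambda(s)}.\]
(ii) Suppose $({\rm R}_\alpha)$ holds with $\alpha>1$, and put $c:=1/(\alpha-1)$. If $R_n\rightarrow\infty$ and $R_n=o(n)$, then for $0<s<t$,
\[\lim_{n\rightarrow\infty}\PP\left(d(X_{\beta^{ns}},X_{\beta^{nt}})\leq R_n\right)=\exp\left(-c\int_1^{t/s}\frac{1-u^{-c-1}}{1-u^{-c}}\,{\rm d}u\right).\]
For $\alpha=2$, this limit is $(s/t)e^{1-t/s}$.
\end{thm}

\subsection{Outline and conventions}

The proof in \cite{CFK} compares $\Delta_n$ with a sum of independent trapping times. We instead bound from below, for each tip, the quenched probability that the walk goes there first, arrives in time, and stays. The lower bounds sum to almost one, so no matching upper bounds are needed. Section \ref{treesec} contains the estimates on the tree, and Section \ref{rwsec} those on the walk, leading to Theorem \ref{local}. Theorem \ref{main} is proved in Section \ref{hitsec}, and Theorems \ref{position} and \ref{aging} in Section \ref{possec}.

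Several ingredients come from earlier work. The observation that deep traps at a backbone vertex are visited in uniform order, and the resulting appearance of $r_k$, are in \cite[Lemmas 3.7 and 3.8]{CFK}. The decomposition of a tree along the path to its first deepest vertex is due to Geiger and Kersting \cite{GK}, and was applied to traps in \cite{AFGH,CFK}. The vertices with $h\geq k$ form an erased tree in the sense of Neveu \cite{Neveu}, see also \cite{DW}. We use standard facts on electrical networks \cite[Chapter 2]{LP} and regular variation \cite[Chapter 1]{BGT}.

The constant $C$ may change from line to line, and depends only on $\beta$ and the offspring distribution. Integer parts are omitted in indices. The measure $\bP$ also governs the labels, and $\tau_K$ is the hitting time of a vertex or set $K$.

\section{Structure of the tree}\label{treesec}

\subsection{Generating function estimates}

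For $s\in(0,1]$, set
\[\phi(s):=1-f'(1-s),\qquad\psi(s):=\frac{f(1-s)-1+s}{s}=\int_0^1\phi(us)\,{\rm d}u.\]
Both functions are strictly increasing and concave, and tend to $0$ at $0$. Together with $q_{k+1}=1-f(1-q_k)$, this gives
\begin{equation}\label{basic}
r_k=\psi(q_k),\qquad \psi\leq\phi\leq2\psi,\qquad s\phi'(s)\leq\phi(s).
\end{equation}
Hence $r_k$ decreases strictly from $r_0=p_0<1$ to $0$. Concavity also gives $r_{k+1}\geq(1-r_k)r_k$, so
\begin{equation}\label{lip}
0<r_{k+1}^{-1}-r_k^{-1}\leq(1-p_0)^{-1}.
\end{equation}
Put $\delta_k:=q_kr_k=\bP(h(\T)=k)$. The ratios $q_{k+1}/q_k$, $r_{k+1}/r_k$ and $\delta_{k+1}/\delta_k$ all tend to one. It follows that
\begin{equation}\label{subexp}
\sum_{j\geq0}\frac{\beta^{-j}}{\delta_j}<\infty,\qquad k\beta^{-k}\leq C\delta_k^2,\qquad\sum_{j\leq k}\beta^jr_j\leq C\beta^kr_k.
\end{equation}

Condition $({\rm R}_\alpha)$ says that $\psi$ is regularly varying with index $\alpha-1$. By Karamata's theorem and the monotone density theorem, this is equivalent to the same property for $\phi$, and implies $\phi\sim\alpha\psi$. Since $s\psi'(s)=\phi(s)-\psi(s)$, the mean value theorem then shows that $r_{k+1}^{-1}-r_k^{-1}\rightarrow\alpha-1$. Thus, as in \cite{Slack},
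\begin{equation}\label{slack}
({\rm R}_\alpha)\quad\Longrightarrow\quad (kr_k)^{-1}\rightarrow\alpha-1.
\end{equation}

For a vertex $v$ with finite subtree, let $W(v):=\sum_{z\in\T_v}\beta^{|z|-|v|}$. Write $W(\T)$ for its value at the root of $\T$.

\begin{lem}\label{weight}
For $k\geq1$, we have $\bE(W(\T);h(\T)<k)\leq C\beta^k\delta_k$.
\end{lem}
\begin{proof}
By convexity, $f'(1-q_i)\delta_i\leq f(1-q_{i+1})-f(1-q_i)=\delta_{i+1}$. Let $Z_j$ be the size of generation $j<k$. The chain rule, applied to the $j$th iterate of $f$, gives
\[\bE(Z_j;Z_k=0)=\bE\left(Z_j(1-q_{k-j})^{Z_j}\right)\leq\prod_{i=k-j}^{k-1}f'(1-q_i)\leq\frac{\delta_k}{\delta_{k-j}}.\]
Multiply by $\beta^j$, sum over $j<k$, and use (\ref{subexp}).
\end{proof}

\subsection{Stems and side branches}

Fix $k\geq1$, and write $q=q_k$, $r=r_k$. The definitions below depend on $k$, which we display only when two values are in use.

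A vertex $v$ is \emph{tall} if $h(v)\geq k$, and \emph{short} otherwise. It is a \emph{fork} if it has at least two tall children. The \emph{stem} of a tall vertex $w$ is the path that starts at $w$ and follows the unique tall child for as long as there is exactly one. If it reaches a fork, it ends there. If it reaches a vertex with $h=k$, it continues to the tip of that vertex. Let $e(w)$ be the end of the stem, and $\lambda(w):=|e(w)|-|w|+1$. Backbone vertices are forks independently with probability $\phi(q)>0$, so all stems are finite almost surely. Every tip in $\T_w$ lies in $\T_{e(w)}$.

Define the \emph{cost} of $w$, a function of $\T_w$, by
\[\kappa(w):=\begin{cases}\beta^{-k}W(w),&\mbox{if $w$ is short},\\
\beta^{-\lambda(w)}+\beta^{-k}\left(1+\sum_x\beta^{|w|-|x|}W(x)\right),&\mbox{if $w$ is tall}.\end{cases}\]
Here $x$ runs over the vertices off the stem whose parent is a stem vertex other than $e(w)$. All such $x$ are short.

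\begin{lem}\label{cost}
We have $\bE\kappa(\T)\leq C\delta_k$ and $\bE\kappa(\T^*)\leq Cr$. Moreover, if $b$ is the number of tall buds of $\rho$, then
\begin{equation}\label{forest}
\bE\left(\frac1{1+b}\right)=1-r,\qquad\bE\left(\frac{1}{1+b}\Big(\beta^{-k}+\sum_{w\text{ bud of }\rho}\kappa(w)\Big)\right)\leq Cr^2.
\end{equation}
\end{lem}
\begin{proof}
Summing over vertices of $\T$, we have
\[\kappa(\T)\leq2\beta^{-k}+\sum_{x\text{ fork}}\beta^{-|x|}+\beta^{-k}\sum_{x\text{ short}}\beta^{-|x|}W(x).\]
The number of tall children of the root has mean $q_k$, and is positive with probability $q_{k+1}$. So the root is a fork with probability at most $\delta_k$. Each generation has mean size one, and the first bound follows from the branching property and Lemma \ref{weight}.

The stem of $\T^*$ follows the backbone to its first fork, so $\bE\beta^{-\lambda(\rho)}\leq C\phi(q)\leq Cr$. Also, by (\ref{basic}) and Lemma \ref{weight},
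\[\bE\Big(\sum_{x\text{ bud of }\rho_i}W(x);\ \rho_i\mbox{ is not a fork}\Big)=\phi'(q)\,\bE(W(\T);h(\T)<k)\leq C\beta^kr^2.\]
Summing against $\beta^{-i}$ gives the second bound.

The generating function of $b$ is $u\mapsto f'(1-q+qu)$, whose integral over $[0,1]$ is $1-r$. For the last estimate, omit $w$ from the count $b$ in the term $\kappa(w)/(1+b)$. The contribution of the sum is then at most
\[\bE\kappa(\T)\int_0^1f''(1-q+qu)\,{\rm d}u=\bE\kappa(\T)\,\frac{\phi(q)}{q}\leq Cr^2.\qedhere\]
\end{proof}

A \emph{target} is a tip, or a backbone vertex other than $\rho$. Let $\rho=v_0,\dots,v_N=y$ be the path to a target $y$. For $i<N$, the children of $v_i$ other than $v_{i+1}$ are its \emph{side children}, and their subtrees form its \emph{side forest}. Let $b_i$ be the number of tall side children, so that $b_i>0$ exactly when $v_i$ is a fork. Set
\[\omega(y):=\prod_{i<N}\frac1{1+b_i},\qquad\ve_i:=\frac1{1+b_i}\Big(\beta^{-k}+\sum_{w\text{ side child of }v_i}\kappa(w)\Big),\qquad\ve(y):=\sum_{i<N}\ve_i.\]

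Suppose now that $y$ is a tip. Then $\omega(y)=\bP(\hat Y_k=y\,|\,\T^*)$. Of two distinct vertices with $h=k$, neither is an ancestor of the other. Therefore
\begin{equation}\label{other}
\mbox{every tip other than $y$ lies in $\T_{e(w)}$ for some tall side child $w$.}
\end{equation}
In particular, two distinct tips are more than $2k$ apart, and their last common ancestor is a fork. Note also that $\Y_l\subseteq\Y_k$ for $l\geq k$.

Write $y_i:=v_{N-i}$, and let $S_i(y)$ be the sum of $W(w)$ over the side children $w$ of $y_i$. Define $G=G(y)\geq1$ by letting $y_{k+G}$ be the last fork on the path. There is one, since $\pi(y)$ is a fork. Finally, put
\[\Gamma(y):=\sum_{i<j<N}\beta^{i-j}\mathbf 1_{\{v_i\text{ and }v_j\text{ are forks}\}}.\]

\subsection{The tree seen from the descent}

Let $H_i$ be the largest value of $h$ among the buds of $\rho_i$ whose label is smaller than that of $\rho_{i+1}$, with $H_i=0$ if there are none. The $H_i$ are independent, and by (\ref{forest}),
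\begin{equation}\label{H}
\bP(H_i\geq k)=r_k,\qquad\hat I_k:=|\pi(\hat Y_k)|=\min\{i:H_i\geq k\}.
\end{equation}
In particular, the descent terminates, and $\sum_{y\in\Y_k}\omega(y)=1$ almost surely. Define $J_k\geq0$ by
\begin{equation}\label{J}
|\hat Y_k|=\hat I_k+1+J_k+k.
\end{equation}
Let $\mathbf Q$ be the law of the forest of buds of $\rho$, biased by $1/(1+b)$. Call the strict ancestors of $U_k$ other than $\pi(U_k)$ \emph{ordinary}. We disregard the order of the trees within a forest.

\begin{lem}\label{spine}
The variables $\hat I_k$ and $J_k$ are independent, and each equals $j\geq0$ with probability $r(1-r)^j$. Given them, the tree $\T_{U_k}$ and the side forests of the strict ancestors of $U_k$ are independent, with the following laws.\\
(a) The tree $\T_{U_k}$ is distributed as $\T$ given $h(\T)=k$.\\
(b) The side forest of an ordinary vertex has law $\mathbf Q$.\\
(c) The side forest of $\pi(U_k)$ is obtained by biasing the forest of buds by $b/(1+b)$, and replacing a uniformly chosen tall tree by an independent copy of $\T^*$.
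\end{lem}
\begin{proof}
At a backbone vertex with $b$ tall buds, the descent stays on the backbone with probability $1/(1+b)$, and then faces an independent copy of $\T^*$. Otherwise it enters a uniformly chosen tall bud. The subtree of this bud is distributed as $\T$ given $h(\T)\geq k$, independently of the other subtrees.

In a tree with that conditional law, the descent stops at the root with probability $r$. For non-negative functions $F_1$ of the chosen subtree and $F_2$ of the side forest, summing over the $z$ possible chosen children gives
\[\bE(F_1F_2;\mbox{the descent moves})=\frac{\bE(F_1(\T);h(\T)\geq k)}{q}\sum_{z\geq1}zp_z\,\bE\left(\frac{F_2(\T^1,\dots,\T^{z-1})}{1+\#\{i:h(\T^i)\geq k\}}\right),\]
where the $\T^i$ are independent copies of $\T$. The right-hand side equals $\bE(F_1(\T)\,|\,h(\T)\geq k)\,(1-r)\,\mathbf Q(F_2)$. Iterating proves the lemma.
\end{proof}

\begin{lem}\label{errors}
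For $1\leq j\leq k$,
\[\bE\left(\ve(\hat Y_k)+\beta^{-G(\hat Y_k)}+\Gamma(\hat Y_k)\right)\leq Cr_k,\qquad\bE\sum_{i=j+1}^k\beta^{-i}S_i(\hat Y_k)\leq Cr_j.\]
\end{lem}
\begin{proof}
Let $y=\hat Y_k$. Given $h(\T)=i$, the subtree of the first child with $h=i-1$ is distributed as $\T$ given $h(\T)=i-1$. So, for $1\leq i\leq k$, the tree $\T_{y_i}$ is distributed as $\T$ given $h(\T)=i$. Summing over ordered pairs of children, the first with $h=i-1$, we obtain
\begin{equation}\label{S}
\bE S_i\leq\frac{\delta_{i-1}}{\delta_i}f''(1-q_i)\,\bE(W(\T);h(\T)<i)\leq C\beta^i\delta_i\phi'(q_i)\leq C\beta^i\left(\phi(q_i)-\phi(q_{i+1})\right).
\end{equation}
The last step uses the concavity of $\phi$. The second claim follows by telescoping.

We split $\ve(y)$ into three parts. By (\ref{S}) and (\ref{subexp}), the vertices $y_1,\dots,y_k$ contribute at most $k\beta^{-k}+C\sum_{i\leq k}\beta^{i-k}r_i\leq Cr$ to its mean. The expected number of ordinary vertices is at most $2/r$, and by (\ref{forest}) each contributes at most $Cr^2$. The replacement in Lemma \ref{spine}(c) preserves the number of tall trees, and the bias there has density at most $1/r$. Hence $\pi(y)$ contributes at most $\bE\kappa(\T^*)+Cr^2/r\leq Cr$.

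Ordinary vertices are forks independently, with probability $\mathbf Q(b\geq1)\leq\phi(q)/(1-r)\leq Cr$. Thus $\bP(G=g)\leq\bP(J_k=g-1)+Cr\leq Cr$ for each $g$, which bounds $\bE\beta^{-G}$. In $\bE\Gamma$, pairs of ordinary vertices contribute at most $Cr^2\,\bE(\hat I_k+J_k)\leq Cr$, and pairs containing $\pi(y)$ contribute at most $Cr$.
\end{proof}

\section{Random walk estimates}\label{rwsec}

\subsection{Reaching a target and staying there}

In this subsection the tree is fixed. Put $\gamma:=\beta/(\beta-1)$, so that a descending path from generation $i$ has resistance at most $\gamma\beta^{-i}$. Let $\mu(z)$ be the total conductance of the edges at $z$. For a target $y$, define
\[K=K(y):=\{y\}\cup\{e(w):w\mbox{ a tall side child}\},\qquad A(y):=\{\tau_y=\tau_K\}.\]
The set $K$ separates $\rho$ from infinity, so up to time $\tau_K$ the walk moves on a finite network. If $y$ is a tip, then (\ref{other}) shows that on $A(y)$ it is the first tip visited. Some tip is visited almost surely, because from each backbone fork the walk has probability at least $1/(1+\gamma)$ of hitting a tip before the next backbone vertex.

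\begin{lem}\label{reach}
Let $y=v_N$ be a target.\\
(a) Let $j<N$, and let $g$ be the distance from $v_j$ to its nearest strict ancestor that is a fork ($g=\infty$ if there is none). Then
\[P_{v_j}(A(y))\geq\left(1-C\beta^{-g}-C\ve(y)\right)\prod_{i=j}^{N-1}\frac1{1+b_i}.\]
(b) We have $E_\rho(\tau_y\,|\,A(y))\leq C\beta^k\ve(y)$.\\
(c) If $y$ is a tip, then $P_\rho(X^*_{\tau_y}>N\,|\,A(y))\leq C\beta^{-G(y)}$.
\end{lem}
\begin{proof}
(a) The probability is the current arriving at $y$ in the unit current flow from $v_j$ to $K$. The conductance from $v_i$ to $K$ through $v_{i+1}$ is at least $\beta^i/\gamma$. Through a short side child it is zero. Through a tall side child $w$ it is
\[\frac{\beta^i}{\gamma(1-\beta^{-\lambda(w)})}\leq\frac{\beta^i}{\gamma}\left(1+\gamma\beta^{-\lambda(w)}\right).\]
Of the current passing from $v_i$ to its children, a proportion of at least $(1+b_i)^{-1}(1+\gamma\ve_i)^{-1}$ therefore goes to $v_{i+1}$. Any route from $v_j$ to $K$ through its parent crosses the edge $\{v_{j-g},v_{j-g+1}\}$, whose conductance is $\beta^{j-g}$. So the current from $v_j$ to its parent is at most $\gamma\beta^{-g}$. Multiplying the proportions proves (a).

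(b) Let $z\notin K$ be a vertex of the finite network, let $v_i$ be its last ancestor on the path to $y$, and put $u(z):=P_z(\tau_{v_i}<\tau_K)$. Write $R$ for effective resistance. By reversibility, the expected number of visits to $z$ before $\tau_K$, starting from $\rho$, is
\[P_\rho(\tau_{v_i}<\tau_K)\,\mu(z)u(z)R(v_i,K).\]
We also have $P_z(A(y))=u(z)P_{v_i}(A(y))$ and $P_\rho(A(y))=P_\rho(\tau_{v_i}<\tau_K)P_{v_i}(A(y))$. The Markov property now gives
\begin{equation}\label{green}
E_\rho\left(\#\{s<\tau_y:X_s=z\}\,|\,A(y)\right)=\mu(z)u(z)^2R(v_i,K).
\end{equation}
There are $1+b_i$ edge-disjoint descending paths from $v_i$ to $K$, so
\begin{equation}\label{res}
R(v_i,K)\leq\frac{\gamma\beta^{-i}}{1+b_i}.
\end{equation}

We bound $\sum_z\mu(z)u(z)^2$, over the $z$ attached to a given $v_i$, edge by edge. The path edges at $v_i$ contribute at most $2\beta^i$. A short side child $w$ and its subtree contribute at most $2\beta^iW(w)$. Now let $w$ be tall. If $z$ is the vertex of its stem at distance $\ell$ from $v_i$, or lies in a subtree hanging off the stem there, then $u(z)\leq\beta^{-\ell}$ by the gambler's ruin formula. The edges from $v_i$ to $e(w)$ thus contribute at most $2\sum_{\ell\geq0}\beta^{i+\ell}\beta^{-2\ell}=2\gamma\beta^i$. A hanging subtree with root $x$ has $\ell=|x|-|w|$, and contributes at most $2\beta^{i-\ell}W(x)$. Altogether,
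\[\sum_z\mu(z)u(z)^2\leq C\beta^{i+k}(1+b_i)\ve_i.\]
Combine this with (\ref{green}) and (\ref{res}), and sum over $i$.

(c) Suppose the walk reaches generation $N+1$ before $\tau_K$. It has then visited a tall vertex $x$ in generation $N+1-k$. Since $v_{N+1-k}$ is short, $x$ lies on the stem of a tall side child of some $v_i$ with $i\leq N-k-G$, and is not the end of that stem. Its distance from $v_i$ is $\ell=N+1-k-i$. Only the two edges at $x$ on the path from $v_i$ to the end of the stem lead to $K$, so $R(x,K)^{-1}\leq2\beta^{i+\ell}$. Given $A(y)$ and at least one visit to $x$, the expected number of visits is $\mu(x)R(x,K)$. Hence, by (\ref{green}),
\[P_\rho(\tau_x<\tau_y\,|\,A(y))=\frac{u(x)^2R(v_i,K)}{R(x,K)}\leq\frac{2\gamma\beta^{-\ell}}{1+b_i}.\]
For each $i$ there are at most $b_i$ choices of $x$. Summing over $\ell>G$ proves (c).
\end{proof}

\begin{lem}\label{stay}
Let $y$ be a tip, and let $\tau$ be the hitting time of $y_{k+G}$. Then $P_y(\tau\leq\beta^{k+1})\leq\beta^{2-G}$. Moreover, for $s\geq0$ and $1\leq j\leq k$,
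\[P_y\left(d(X_s,y)>2j,\ s<\tau\right)\leq C\Big(\beta^{-j}+\sum_{i=j+1}^k\beta^{-i}S_i(y)+\ve(y)\Big).\]
Before time $\tau$, the walk started at $y$ visits neither the backbone nor generation $|y|+1$.
\end{lem}
\begin{proof}
We have $\mu(y)=\beta^{N-1}$ and $R(y,y_{k+G})\geq\beta^{k+G-N}$. An excursion from $y$ therefore reaches $y_{k+G}$ with probability at most $\beta^{1-k-G}$. A union bound over excursions gives the first claim.

Before $\tau$ the walk stays in $\T_{y_{k+G-1}}$, which does not meet the backbone. The side children of $y_i$ are short for $k<i<k+G$, so this subtree has no vertex beyond generation $N$. This proves the last claim.

Every vertex of $\T_{y_j}$ is within distance $2j$ of $y$. By reversibility, $P_y(X_s=z)\leq\mu(z)/\mu(y)$. The remaining probability is thus at most
\[\frac{\mu(\T_{y_{k+G-1}}\setminus\T_{y_j})}{\mu(y)}\leq C\sum_{i=j+1}^{k+G-1}\beta^{-i}(1+S_i(y)).\]
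For $k<i<k+G$ we have $\beta^{-i}S_i(y)\leq\ve_{N-i}$, which completes the proof.
\end{proof}

\subsection{Proof of the localisation result}

Let $\sigma_k$ be the hitting time of $\Y_k$. Let $\mathcal E_k$ be the event that $\sigma_k\leq\beta^k$, that $X^*_{\beta^{k+1}}=|Y_k|$, and that the walk avoids the backbone during $[\sigma_k,\beta^{k+1}]$.

\begin{proof}[Proof of Theorem \ref{local}]
(i) Apply Lemma \ref{reach} from the root, Markov's inequality, and then Lemma \ref{stay} at time $\tau_y$. For each tip $y$, this gives
\[P_\rho\left(\mathcal E_k\cap\{Y_k=y\}\right)\geq\omega(y)\left(1-C\ve(y)-C\beta^{-G(y)}\right).\]
Since $\omega$ is the conditional law of $\hat Y_k$, summing over $y$ and using Lemma \ref{errors} yields
\begin{equation}\label{good}
\PP(\mathcal E_k^c)\leq Cr_k.
\end{equation}
This implies the second estimate. If we also require $d(X_t,y)\leq2j$, then the bound of Lemma \ref{stay}, with $s=t-\tau_y$, is subtracted inside the bracket. The first estimate follows in the same way.

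(ii) We have $P_\rho(Y_k=y)\geq\omega(y)(1-C\ve(y))$, so the case $p=1$ follows from Lemma \ref{errors}. For general $p$, we check that both sequences are Markov chains given $\T^*$, and compare their kernels.

The sets $\Y_k$ decrease. By the strong Markov property, $(Y_k)$ is a Markov chain, with kernel $P_y(Y_l=y')$ from index $k$ to index $l>k$.

Now condition on $\hat Y_1,\dots,\hat Y_k$, with $\hat Y_k=y$, and let $z$ be the last $l$-tall ancestor of $y$. The $l$-descent agrees with the $k$-descent as far as $z$. There the $k$-descent chose an $l$-short child, whose label is smaller than those of all the $l$-tall children. So no descent of index at most $k$ entered an $l$-tall child of $z$. The conditioning is thus unchanged if we permute the labels of these children, or alter the labels of their strict descendants. It follows that the $l$-descent continues from $z$ by uniform choices. Hence $(\hat Y_k)$ is a Markov chain, with a kernel that we denote by $\hat P(y,y')$.

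We claim that
\begin{equation}\label{kernel}
P_y(Y_l=y')\geq\hat P(y,y')\left(1-C\Gamma_k(y)-C\ve_l(y')\right),
\end{equation}
where the subscripts on $\Gamma$ and $\ve$ here indicate the index used in their definitions. We may assume that $\hat P(y,y')>0$. If $y'=y$, the left-hand side is one. Otherwise, let $x$ be the last common ancestor of $y$ and $y'$, which is a $k$-fork. Either $h(z)>l$ and $x=z$, or $h(z)=l$ and $x\in\T_z$. In both cases $\hat P(y,y')$ is the product in Lemma \ref{reach}(a), for index $l$, target $y'$ and starting point $x$. The child of $x$ towards $y$ is $l$-short. By (\ref{other}), the walk from $y$ therefore reaches $x$ without meeting $\Y_l$. Every $l$-fork is a $k$-fork, so the term $\beta^{-g}$ in that lemma is at most $\Gamma_k(y)$. This proves (\ref{kernel}).

By (\ref{kernel}) and Lemma \ref{errors}, the total variation distance between the two kernels, started at $\hat Y_k$, has mean at most $C(r_k+r_l)$. Coupling the chains one step at a time completes the proof.
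\end{proof}

\section{Proof of the main result for hitting times}\label{hitsec}

Set $I_k:=|\pi(Y_k)|$ and $N_k:=\max\{i:\Delta_i\leq\sigma_k\}$, so that $I_k\leq N_k$.

\begin{lem}\label{events}
For $n,k\geq1$, the events $\{\Delta_n\leq\beta^k\}$, $\{\Delta_n\leq\beta^{k+1}\}$, $\{N_k\geq n\}$ and $\{I_k\geq n\}$ coincide outside an event of $\PP$-probability at most $Cr_k$. Each has probability within $Cr_k$ of $(1-r_k)^n$.
\end{lem}
\begin{proof}
The first three coincide on $\mathcal E_k$. If $I_k<n\leq N_k$, then after time $\Delta_n$ the walk returns to a fork $\rho_i$ with $i<n$. As $P_{\rho_n}(\tau_{\rho_i}<\infty)=\beta^{i-n}$, this has probability at most $\sum_{i<n}\phi(q_k)\beta^{i-n}\leq Cr_k$. The last assertion follows from Theorem \ref{local}(ii) and (\ref{H}).
\end{proof}

\subsection{Rate of convergence and the functional limit}

For $nx\geq1/r_0$, let $k_n(x)$ be the largest $k$ such that $1/r_k\leq nx$. With $k=k_n(x)$, (\ref{lip}) gives
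\begin{equation}\label{kn}
\left\{\Lambda(\Delta_i)\leq nx\right\}=\left\{\Delta_i<\beta^{k+1}\right\},\qquad\left|\frac1{nr_k}-x\right|\leq\frac Cn.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(i)]
We show that, for all $k\geq0$ and $t\in[\beta^k,\beta^{k+1}]$,
\begin{equation}\label{BE}
\left|\PP(\Delta_n\leq t)-e^{-nr_k}\right|\leq C/n.
\end{equation}
This suffices by (\ref{kn}), because $x\mapsto e^{-1/x}$ is Lipschitz. (When $nx<1/r_0$, the probability in the theorem is zero and $e^{-1/x}\leq e^{-nr_0}$.)

Let $k\geq1$, $r=r_k$ and $F_n:=\PP(\Delta_n\leq t)$. Lemma \ref{reach} with target $\rho_n$, followed by (\ref{forest}), gives
\[F_n\geq\bE\left(\omega(\rho_n)(1-C\ve(\rho_n))\right)\geq(1-r)^n-Cnr^2(1-r)^{n-1}\geq e^{-nr}-Cnr^2e^{-nr}\geq e^{-nr}-\frac Cn.\]

For the upper bound, observe the walk after time $\Delta_n$ only when it crosses edges of $\T_{\rho_n}$. Under $\PP$, this is a copy of the original process, independent of $\Delta_n$. Hence $F_{n+n'}\leq F_nF_{n'}$. By Lemma \ref{events}, there is a constant $C_1$ such that $F_n\leq e^{-nr}(1+C_1r)$ for $n\leq\lceil1/r\rceil$. A general $n$ is a sum of at most $nr+1$ such integers, so
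\[F_n\leq\exp\left(-nr+C_1r(nr+1)\right).\]
Choose $k_0\geq1$ with $C_1r_{k_0}\leq1/2$. For $k\geq k_0$, we obtain
\[F_n-e^{-nr}\leq C_1r(nr+1)e^{(1-nr)/2}\leq C/n.\]
For $k<k_0$, both terms in (\ref{BE}) are at most $C/n$, by comparison with $t=\beta^{k_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Write $\xi_n(t):=n^{-1}\Lambda(\Delta_{nt})$. Let $0=t_0<t_1<\dots<t_p$ and $0<x_1\leq\dots\leq x_p$, and put $k_j:=k_n(x_j)$. By (\ref{kn}), Lemma \ref{events}, Theorem \ref{local}(ii) and (\ref{H}),
\begin{align*}
\PP\left(\xi_n(t_j)\leq x_j\mbox{ for all }j\right)&=\bP\Big(\max_{i<\lfloor nt_j\rfloor}H_i<k_j\mbox{ for all }j\Big)+o(1)\\
&=\prod_{j=1}^p(1-r_{k_j})^{\lfloor nt_j\rfloor-\lfloor nt_{j-1}\rfloor}+o(1)\ \rightarrow\ \prod_{j=1}^pe^{-(t_j-t_{j-1})/x_j}.
\end{align*}
As the processes are non-decreasing, their finite-dimensional distributions converge to those of $m$. Also $\xi_n(0)\rightarrow0$. For monotone functions, $M_1$ convergence is equivalent to pointwise convergence on a dense set containing the endpoints \cite[Corollary 12.5.1]{Whitt}, and the result follows.
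\end{proof}

\begin{rem}\label{converse}
The normalisation of \cite{CFK} is possible only under the hypothesis made there. Indeed, if $n^{-1}\ln\Delta_n$ has a non-degenerate limit law, then (\ref{BE}) forces $kr_k\rightarrow c$ for some $c\in(0,\infty)$. Then $q_k$ is regularly varying with index $-c$. Since $\psi$ is monotone and $\psi(q_k)\sim c/k$, condition $({\rm R}_{1+1/c})$ holds.
\end{rem}

\subsection{The $J_1$ topology}

Let $T_n(x):=\inf\{t:\xi_n(t)>x\}$. By (\ref{kn}), with $k=k_n(x)$,
\begin{equation}\label{passage}
T_n(x)=(N_k+1)/n\qquad\mbox{on }\mathcal E_k.
\end{equation}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}(iii)]
The finite-dimensional distributions converge, and $m$ has no fixed discontinuities. By \cite[Theorem 13.3]{Bill}, it is enough to show that, on each bounded interval,
\[\sup_{t_1\leq t\leq t_2\leq t_1+\eta}\left(\xi_n(t)-\xi_n(t_1)\right)\wedge\left(\xi_n(t_2)-\xi_n(t)\right)\]
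tends to zero in probability as $n\rightarrow\infty$ and then $\eta\rightarrow0$. If this supremum exceeds $a>0$, then $0<T_n(x')-T_n(x)\leq\eta$ for two positive multiples $x<x'$ of $a$. By tightness of $\xi_n$ at the end of the interval, only finitely many pairs need to be considered. So fix $x<x'$, and put $k=k_n(x)$, $l=k_n(x')$. By (\ref{passage}) and (\ref{good}), we must prove that
\[\lim_{\eta\rightarrow0}\limsup_{n\rightarrow\infty}\PP(0<N_l-N_k\leq\eta n)=0.\]

By Lemma \ref{events}, $N_k/n$ and $I_k/n$ have the same limit law. As $N_k\geq I_k$, their difference tends to zero in probability, and the same holds for $l$. By Theorem \ref{local}(ii) and (\ref{H}), $\PP(0<|I_l-I_k|\leq2\eta n)\leq2\eta nr_l+o(1)$. It therefore remains to show that, for each fixed $T$,
\begin{equation}\label{same}
\PP\left(I_k=I_l\leq Tn,\ N_k\neq N_l\right)\rightarrow0.
\end{equation}
We use the following consequence of (\ref{forest}), valid at every index:
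\begin{equation}\label{ident}
\bE\left(\frac{\mathbf 1_{\{b\geq1\}}}{1+b}\right)=\phi(q)-\psi(q).
\end{equation}

Suppose $({\rm R}_1)$ holds. On the event in (\ref{same}) we have $N_l>I_l$. So, before $\sigma_l$, the walk steps from an $l$-fork $\rho_i$ with $i\leq Tn$ to $\rho_{i+1}$. If $\rho_i$ has $b\geq1$ buds that are $l$-tall, the quenched probability of this is at most $1/(1+b/\gamma)\leq\gamma/(1+b)$. Since $\phi\sim\psi$, (\ref{ident}) bounds the annealed probability for each $i$ by $o(r_l)=o(1/n)$. This proves (\ref{same}).

Suppose $({\rm R}_2)$ holds, and work at index $k$. The left-hand side of (\ref{ident}) is at most $\frac12\phi(q)-\frac16\bP(b\geq2)$. Since $\phi\sim2\psi$, this gives $\bP(b\geq2)=o(1/n)$. We may thus assume that no $\rho_i$ with $i\leq Tn$ has two tall buds. On the event in (\ref{same}), the unique tall bud $w$ of $\pi(Y_k)$ is then $l$-tall, and the walk returns to the backbone between $\sigma_k$ and $\sigma_l$. The tree $\T_{e(w)}$ contains both $Y_k$ and an $l$-tip. By the Markov property at $\sigma_k$ and the gambler's ruin formula, such a return has probability at most $\beta^{-\lambda(w)}\leq\kappa(w)$. Summing over $i\leq Tn$ and using (\ref{forest}) gives the bound $C(Tn+1)r_k^2$, which tends to zero.
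\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{main}(iii)]
Suppose $\xi_n\rightarrow m$ in $J_1$. Given $k$, let $l$ be the first index with $q_l\leq q_k/2$. Then $q_l\sim q_k/2$, and $q_l/q_k\leq r_l/r_k\leq1$ by concavity. We first show that
\begin{equation}\label{nosplit}
\PP(N_l=N_k+1)\rightarrow0\qquad\mbox{as }k\rightarrow\infty.
\end{equation}
Put $n:=\lfloor1/r_k\rfloor$, $x_k:=1/(nr_k)$ and $x_k':=1/(nr_l)$. Then $x_k\rightarrow1$, and by passing to subsequences we may assume that $x_k'\rightarrow x'\in[1,2]$. By Skorohod representation, we may also assume that $\xi_n$, composed with time changes tending to the identity, converges to $m$ locally uniformly, almost surely. The process $m$ almost surely crosses each of the levels $1$ and $x'$ by a jump from strictly below to strictly above. For large $k$, the times $T_n(x_k)$ and $T_n(x_k')$ are the images of these jump times under the time change. Their difference is thus either eventually zero or convergent to a positive limit. In particular, it equals $1/n$ with probability tending to zero. With (\ref{passage}), this proves (\ref{nosplit}).

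Let $\rho_i$ be the first $k$-fork on the backbone. With probability
\begin{equation}\label{two}
\frac{f'''(1-q_k)\,q_l(q_k-q_l)}{\phi(q_k)},
\end{equation}
it has exactly two $k$-tall buds $w,w'$, and they satisfy $h(w)<l\leq h(w')$. No $k$-tip is visited before $\Delta_i$. In such an environment, consider the event that, from time $\Delta_i$, the walk successively:
\begin{itemize}
\item hits a $k$-tip in $\T_w$ before $w'$ or $\rho_{i+1}$;
\item returns to $\rho_i$, and then hits $\rho_{i+1}$ before $w'$;
\item returns to $\rho_i$ before hitting $\rho_{i+2}$;
\item hits an $l$-tip in $\T_{w'}$ before $\rho_{i+1}$.
\end{itemize}
These steps have conditional probabilities at least $(1+2\gamma)^{-1}$, $1/2$, $(1+\beta)^{-1}$ and $(1+\gamma)^{-1}$. As $\T_w$ contains no $l$-tip, together they imply $N_k=i$ and $N_l=i+1$. So (\ref{nosplit}) forces (\ref{two}) to tend to zero, that is, $q_k^2|\phi''(q_k)|=o(\phi(q_k))$. The functions $\phi$ and $|\phi''|$ are monotone and $q_{k+1}\sim q_k$, whence
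\[s^2\phi''(s)=o(\phi(s))\qquad\mbox{as }s\rightarrow0.\]

Let $\chi(u)\in[0,1]$ be the value of $s\phi'(s)/\phi(s)$ at $s=e^{-u}$. Differentiating, we find
\[\chi'(u)=-\chi(u)(1-\chi(u))+o(1)\qquad\mbox{as }u\rightarrow\infty.\]
For each $\eta\in(0,1/2)$, it follows that $\chi'(u)\leq-\eta/4$ whenever $u$ is large and $\chi(u)\in[\eta,1-\eta]$. If $\chi$ does not tend to one, then for each small $\eta$ it is below $1-\eta$ at arbitrarily large times. It must then fall to $\eta$ or below, and remain there. So $\chi$ tends to $0$ or to $1$, and $\phi$ is regularly varying with that index. This is $({\rm R}_1)$ or $({\rm R}_2)$.
\end{proof}

\section{Position of the walk and aging}\label{possec}

\subsection{Scaling limit of the distance from the root}

We first describe $D_\alpha$ for $\alpha\in(1,2]$. Fix $\eta>0$, and define $(\nu_j)_{j\geq0}$ by
\[\sum_{j\geq0}\nu_js^j=\frac{(1-s)^\alpha}{(\alpha-1)\eta}.\]
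Then $\nu_j\geq0$ for $j\neq1$, and $\sum_{j\neq1}\nu_j=\sum_{j\geq2}j\nu_j=-\nu_1$. Consider a continuous-time branching process started from one marked individual. An unmarked individual is replaced by $j\neq1$ unmarked individuals at rate $\nu_j$. The marked individual is replaced by $j\geq2$ individuals at rate $j\nu_j$, and a uniformly chosen one of them inherits the mark. Let $\mathbb T_\eta$ be the ordered family tree, with lifetimes as edge lengths.

For $t>\eta$, move away from the root of $\mathbb T_\eta$, taking at each branch point the first branch of height greater than $t-\eta$. Stop when the remaining subtree has height $t-\eta$. Define $D_\alpha(t)$ to be $t$ plus the distance travelled. The proof below shows that these laws are consistent as $\eta$ varies.

\begin{proof}[Proof of Theorem \ref{position}]
(i) Put $k=\lfloor\log_\beta t\rfloor$. By Theorem \ref{local}, we may replace $|\pi(X_t)|$ by $\hat I_k$, and $|X_t|$ or $X_t^*$ by $|\hat Y_k|$. By Lemma \ref{spine}, $r_k(\hat I_k,J_k)$ converges in distribution to $(\mathbf e_1,\mathbf e_2)$. Now use (\ref{J}).

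(ii) Fix $\eta<t_1<\dots<t_p$. By Theorem \ref{local}, it suffices to find the limit of $(n^{-1}|\hat Y_{nt_j}|)_{j\leq p}$. Put $k=\lfloor\eta n\rfloor$, and consider the tree of $k$-tall vertices, with siblings ordered by their labels. By the branching property, its vertices reproduce independently. Off the backbone the generating function is
\[f_k(s)=\frac{f(1-q_k+q_ks)-1+q_k}{q_k}=s+(1-s)\psi(q_k(1-s)).\]
On the backbone it is $sf_k'(s)$, with the backbone child in a uniform position. By regular variation and (\ref{slack}), $n(f_k(s)-s)\rightarrow\sum_j\nu_js^j$ for $s\in[0,1)$. The coefficients on the left are bounded, since $1-f_k'(0)=\phi(q_k)=O(1/n)$, so they converge individually.

Contract each chain of vertices with one child to a single edge, and divide lengths by $n$. The independent geometric edge lengths converge to exponentials of rate $-\nu_1$, and the offspring laws converge in total variation to those of $\mathbb T_\eta$. The subtree of $v$ in the tall tree has height $h(v)-k$. So the $l$-descent, for $l>k$, is the discrete form of the rule defining $D_\alpha$, with threshold $l-k$, and $|\hat Y_l|=l+|U_l|$.

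In $\mathbb T_\eta$, the unmarked subtrees are critical and hence finite. All $p$ descents leave the marked line no later than the first branch point at which a branch of height greater than $t_p-\eta$ precedes it. They therefore depend on finitely many edges. Almost surely no branch has height exactly $t_j-\eta$, so the distances travelled are continuous in the lengths of these edges. This proves convergence of the finite-dimensional distributions, for both $|X|$ and $X^*$.

The limits are consistent in $\eta$ and non-decreasing in $t$, and their marginals are given by (i). As $\bE D_\alpha(t)=(2\alpha-1)t$ is continuous, $D_\alpha$ has a right-continuous version with $D_\alpha(0)=0$. The $M_1$ convergence of $X^*$ follows from monotonicity, as before.
\end{proof}

\subsection{Aging}

\begin{proof}[Proof of Theorem \ref{aging}]
(i) We may assume that $s\geq\beta$. For $k\leq l$, (\ref{H}) gives $\bP(\hat I_k=\hat I_l)=r_l/r_k$. Apply Theorem \ref{local} with $k=\lfloor\log_\beta s\rfloor$ and $l=\lfloor\log_\beta t\rfloor$.

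(ii) Put $k=\lfloor ns\rfloor$ and $l=\lfloor nt\rfloor$. Both $Y_k$ and $Y_l$ are $k$-tips, so they are either equal or more than $2k$ apart. By Theorem \ref{local}, the probability in question is $\bP(\hat Y_k=\hat Y_l)+o(1)$.

We have $\hat Y_k=\hat Y_l$ exactly when $y=\hat Y_k$ is an $l$-tip. This requires that $J_k\geq l-k$, and that the side children of $y_i$ have $h<i$ for $k<i\leq l$. Conversely, it holds if $J_k\geq l-k$ and these children have $h<i-1$. By Lemma \ref{spine},
\[\prod_{i=k}^{l-1}\theta_i\leq\bP(\hat Y_k=\hat Y_l)\leq\prod_{i=k+1}^l\theta_i,\]
where, with $b$ the number of $k$-tall buds of $\rho$,
\[\theta_i:=\bE\left(\frac1{1+b};\mbox{ all buds of $\rho$ have }h<i\right)=\int_0^1f'\left(1-q_k+v(q_k-q_i)\right){\rm d}v.\]
We have $0\leq1-\theta_i\leq2r_k$, and $1-\theta_i=(\delta_k-\delta_i)/(q_k-q_i)$ for $i>k$. By (\ref{slack}), $kr_k\rightarrow c$, and so $q_{uk}/q_k\rightarrow u^{-c}$. Thus, for $u>1$,
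\[k(1-\theta_{uk})\rightarrow c\,\frac{1-u^{-c-1}}{1-u^{-c}}.\]
Taking logarithms and using bounded convergence, both products tend to the stated limit. When $c=1$ the integrand is $1+1/u$, which gives the formula for $\alpha=2$.
\end{proof}

\end{document}
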